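\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{On free subalgebras and free subgroups in skew-fields of formal
pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $D$ be a skew-field. Two elements of $D$ generate a {\it free subalgebra}
if the monomials in them are linearly independent over the center of $D$. The
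basic example is due to L.~Makar-Limanov \cite{M1}. In characteristic zero the
skew-field of fractions of the Weyl algebra contains such elements, although
the Weyl algebra itself has quadratic growth.

Two conjectures assert that this behaviour is general.

\smallskip
{\it Makar-Limanov's conjecture} \cite{M2}. A skew-field which is finitely
generated and infinite-dimensional over its center contains a free subalgebra.

\smallskip
{\it Lichtman's conjecture} \cite{L1}. The multiplicative group of a
non-commutative skew-field contains a free subgroup of rank two.

\smallskip
The known results are mainly of two kinds. Some concern skew-fields given by
explicit algebraic constructions: the first Weyl skew-field and its subfields
\cite{M1}, \cite{M4}, the skew-fields attached to Lie algebras \cite{MM},
\cite{L2}, \cite{Sa}, the fractions of Ore extensions \cite{BR1}, \cite{BG},
and, for the second conjecture, division algebras of finite dimension
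\cite{Go}. Others require an uncountable center. Under this assumption
Lichtman's conjecture was proved by K.~Chiba \cite{Ch}, and J.~Bell and
D.~Rogalski found free subalgebras in the fractions of a wide class of
noetherian domains \cite{BR2}.

The purpose of this note is to prove both conjectures for {\it all}
skew-subfields of the skew-field
$$P=K((\p_1^{-1}))\dots((\p_n^{-1}))$$
of formal pseudo-differential operators. Here $n$ is arbitrary and $K$ is any
field of characteristic zero with $n$ commuting derivations. The same holds
for the skew-subfields of any differential deformation quantization in
finitely many variables. As far as we know, this is new already for $n=1$. We
do not treat the conjectures for arbitrary skew-fields.

The difficulty is that a subfield may be generated by two divergent series. It
comes with no finite presentation and no noetherian order, and its center may
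be $\Q$. Moreover, every finite collection of leading terms is commutative. We
show that the two series can be replaced, without losing any relation between
them, by series which converge $p$-adically. After this, rational numbers can
be used to place poles inside the domain of convergence, and these poles
produce the free objects.

The main theorem is stated in \S 1. In \S 2 we prove an approximation theorem
for systems of differential equations over iterated Laurent series. A normal
form for a pair of operators is given in \S 3 and its $p$-adic realization in
\S 4. The proof is completed in \S 5.

\section{Symbol fields and the main theorem}

Order the group $\Gamma=\Z^n$ by the sign of the last non-zero coordinate. For
a field $F$, the elements of $H=F((\e_1))\dots((\e_n))$ are the series
$f=\sum f_\gamma\e^\gamma$ with well-ordered support in $\Gamma$. We denote by
$v(f)$ the least exponent of $f$. The same notation is used for series with
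coefficients in a ring.

\smallskip
{\sc Definition 1.} Let $F$ be a field of characteristic zero with commuting
derivations $\delta_1,\dots,\delta_{2d}$, acting on $H$ coefficientwise. Let
$h_1,\dots,h_d$ be monomials $\e^\gamma$ with $\gamma>0$. The space $H$ with
the product
\begin{equation}\label{star}
f*g=\sum_{\alpha\in\Z_{\ge0}^d}\frac{h^\alpha}{\alpha!}\,
(\delta_1^{\alpha_1}\cdots\delta_d^{\alpha_d}f)\,
(\delta_{d+1}^{\alpha_1}\cdots\delta_{2d}^{\alpha_d}g)
\end{equation}
will be called a {\it symbol field of rank $n$}. In rank one we write $\hbar$
for $\e_1$.

\smallskip
It is well known that this product is associative. We have
$v(f*g-fg)>v(f)+v(g)$, and the geometric series shows that $(H,*)$ is a
skew-field. In \S\S 1--4 juxtaposition of series denotes the commutative
product. If $H$ is a symbol field, then so is $H((\hbar))$, with a new central
variable $\hbar$.

\begin{prop}\label{emb}
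The skew-field $P$ embeds in a symbol field.
\end{prop}

{\sc Proof.} Let $d_1,\dots,d_n$ be the derivations of $K$. Put
$F=K(\zeta_1,\dots,\zeta_n)$, $\delta_i=\p/\p\zeta_i$, $\delta_{n+i}=d_i$ and
$h_i=\e_i$. Send $\sum a_\beta\p^\beta$ to
$\sum a_\beta\zeta^\beta\e^{-\beta}$. The Leibniz rule, written as a product
formula for symbols \cite[Lemma 1]{P}, becomes (\ref{star}).

\begin{thm}\label{main}
Let $D$ be a non-commutative skew-subfield of a symbol field. There exist
$X,Y\in D$, with $X\ne0,1$ and $Y\neq0$, such that

i) the elements $X^{-1}Y^{-1}$ and $(X-1)^{-1}Y^{-1}$ of $D$ generate a free
subalgebra;

ii) the subgroup of $D^*$ generated by $X$, $X-1$ and $Y$ contains a free
subgroup of rank two.
\end{thm}

\begin{cor}
Let $K$ be a field of characteristic zero with commuting derivations
$d_1,\dots,d_n$. A skew-subfield of any of the following skew-fields is either
commutative or contains a free subalgebra and a free subgroup of rank two:

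i) the skew-fields $P$ and $P((\hbar))$;

ii) the fractions of the ring of differential operators on a smooth
irreducible variety, or of the enveloping algebra of a finite-dimensional Lie
algebra, in characteristic zero;

iii) the space $K((\hbar))$ with an associative product
$f\star g=fg+\sum_{j\ge1}\hbar^jB_j(f,g)$ with unit $1$, where the $d_i$ are
linearly independent over $K$ and the $B_j$ are bidifferential operators in
the $d_i$.
\end{cor}

{\sc Proof.} The case i) follows from proposition \ref{emb}. The rings in ii)
are Ore domains contained in rings of the form $K[\p_1,\dots,\p_n]$. For a Lie
algebra one uses the invariant operators on its formal group. In the case
iii), left multiplication gives an embedding into
$K[\p_1,\dots,\p_n]((\hbar))\subset P((\hbar))$.

\section{An approximation theorem}

For $0\le r\le n$ put $\Gamma_r=\Z^r\subset\Gamma$ and
$H_r=F((\e_1))\dots((\e_r))$. Let $O_r$ be the valuation ring of $H_r$. Thus
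$O_0=F$. The letter $R$ always denotes a subring of $F$ generated by finitely
many elements and their derivatives.

For $N\ge0$ put $t_1=\e_1$ and $t_i=\e_i\e_{i-1}^{-N}$ for $i>1$. Let
$M_N\subset\Gamma$ be the monoid of exponents of the monomials in the $t_i$.
Let $|\gamma|_N$ be the linear form on $\Gamma$ which gives the total degree
in the $t_i$. The monoids $M_N$ increase with $N$ and exhaust the set
$\{\gamma\ge0\}$. We have $|\gamma|_N\le|\gamma|_{N'}$ for $\gamma\in M_N$ and
$N\le N'$.

For a ring $B$ without $\Z$-torsion and an integer $C\ge1$ put
$$B_{N,C}=\Big\{\sum_{\gamma\in M_N}s_\gamma\e^\gamma:\
s_\gamma\in B\otimes\Q,\ \ (C|\gamma|_N)!\,s_\gamma\in B\Big\}.$$
Since $i!\,j!$ divides $(i+j)!$, this is a ring. It is complete with respect
to the total degree in the $t_i$.

Let $y$ be a finite tuple of differential indeterminates. The ring $R\{y\}$ of
differential polynomials is the polynomial ring in the {\it derivatives}
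$\omega=\delta^\alpha y_i$.

\smallskip
{\sc Definition 2.} A series is {\it admissible} if it has the form
$\e^\gamma f$ with $\gamma\in\Gamma$ and $f\in R\{y\}_{N,C}$ for some $R,N,C$.
A {\it jet} is a family $\eta=(\eta_\omega)$, indexed by the derivatives, all
of whose members lie in one ring $R_{N,C}$.

\smallskip
No differential relations between the members of a jet are required.
Admissible series form a ring $\cA[y]$. It is stable under the $\delta_i$, the
partial derivatives $\p/\p\omega$, the product (\ref{star}), and the deletion
of any set of terms. If the variables of a series in $R\{y\}_{N,C}$ are
replaced by elements of $R\{z\}_{N,C}$, the result lies in $R\{z\}_{N,C}$.

In particular, $f(\eta)$ is defined for $f\in\cA[y]$ and a jet $\eta$. The
value $f(x)$ at a tuple $x$ in $O_n$ is also defined, because the supports of
the $x_i$ generate a well-ordered monoid.

We will use the following observation.

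\smallskip
$(*)$ {\it An element of $O_r\cap H_{r-1}[\e_r]$ can be written as
$\pi(\beta)$, where $\beta$ is a tuple in $O_{r-1}$ and $\pi$ is a linear form
whose coefficients are monomials $\e^\gamma$, $0\le\gamma\in\Gamma_r$.}

\begin{lem}\label{pos}
i) An admissible series $f$ with $v(f)\ge0$ lies in some $R\{y\}_{N,C}$.

ii) Let $f\in\cA[y,z]$, let $\beta$ be a tuple in $O_r$, and suppose that
$v(f(y,\beta))>0$. Then $f(y,\beta)=f'(y,\beta')$, where $\beta'$ is a tuple
in $O_r$ and $f'$ is admissible with $v(f')>0$.
\end{lem}

{\sc Proof.} i) Write $f=\e^{-\gamma_0}g$ with $\gamma_0\ge0$ and
$g\in R\{y\}_{N,C}$. By Dickson's lemma the set
$\{\mu\in M_N:\mu\ge\gamma_0\}$ is a finite union of translates of $M_N$. So
for large $N'$ the monoid $M_{N'}$ contains $\gamma_0$ and the support of $f$.
For a non-zero exponent $\gamma=\mu-\gamma_0$ of $f$ we have
$$|\mu|_N\le|\gamma|_{N'}+|\gamma_0|_{N'}\le(1+|\gamma_0|_{N'})\,|\gamma|_{N'}.$$
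It remains to enlarge $C$ and to adjoin to $R$ the coefficients of the term of
$f$ with exponent $0$.

ii) We use induction on $r$. For $r=0$ the series $f(y,\beta)$ is itself
admissible. For $r>0$ write $f=f_-+f_0+f_+$, according as the exponent lies
below, in, or above the convex subgroup $\Gamma_r$. Then $f_-(y,\beta)=0$,
$v(f_+)>0$ and $v(f_0(y,\beta))>0$.

By $(*)$, for any $m$ we can write $\beta=\pi(\beta_1)+\e_r^m\beta_2$ with
$\beta_1$ in $O_{r-1}$ and $\beta_2$ in $O_r$. The order of $f_0$ in $\e_r$ is
bounded below. Hence for large $m$ the admissible series
$$f_0(y,\pi(z_1)+\e_r^mz_2)-f_0(y,\pi(z_1))$$
has positive valuation. The induction hypothesis now applies to
$f_0(y,\pi(\beta_1))$.

\begin{thm}\label{appr}
For any finite tuple $x$ in $O_n$ there is a jet $\eta$ such that
$f(\eta)=0$ for every admissible $f$ with $f(x)=0$.
\end{thm}

The proof follows the plan of N\'eron's smoothening and Greenberg's theorem
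\cite{BLR}, \cite{Gr}. The Jacobian criterion is replaced by the division of
derivatives into principal and parametric ones, due to Riquier and
Janet.\footnote{The reduction of non-commutative equations to a sequence of
partial differential equations by means of a product of type (\ref{star})
goes back to \cite{M3}.}

\smallskip
{\sc Proof} is by induction on $n$. For $n=0$ take $\eta_\omega=\omega(x)$.
Let $n>0$ and put $t=\e_n$. Denote by $\cB[y]$ the ring of all series
$f(y,\beta)$, where $f$ is admissible and $\beta$ is a finite tuple in
$O_{n-1}$. It is stable under the $\delta_i$ and the $\p/\p\omega$.

\smallskip
{\it Step 1. The linearized equations.} For $m\ge1$ write
$x=x_{\le m}+t^mx^{(m)}$, where $x_{\le m}$ is the sum of the terms of degree
$\le m$ in $t$. Thus $v(x^{(m)})>0$.

Let $\Lambda$ be the space of linear forms in the derivatives of $y$. It is a
free module of finite rank over the noetherian ring $F[\delta]$ of
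differential operators. For $g\in\cB[y]$ let $d_mg$ be the part of
$g(x^{(m)}+y)$ which is linear in $y$. It is a series with coefficients in
$\Lambda$.

Let $\Lambda_m$ consist of $0$ and of the leading coefficients of the non-zero
$d_mg$, taken over all $g\in\cB[y]$ with $g(x^{(m)})=0$. We can multiply $g$
by monomials, and $d_m$ commutes with the $\delta_i$. Therefore $\Lambda_m$ is
a submodule of $\Lambda$.

For $k\ge0$ we have $x^{(m)}=e+t^kx^{(m+k)}$ with
$e\in O_n\cap H_{n-1}[t]$. By $(*)$ the series $g'=g(e+t^ky)$ belongs to
$\cB[y]$. It satisfies
$$g'(x^{(m+k)})=g(x^{(m)}),\qquad d_{m+k}\,g'=t^kd_mg.$$
So the modules $\Lambda_m$ increase. They are all equal to one module
$\Lambda_\infty$ from some $m_0$ on.

Order the derivatives first by their order and then lexicographically. The
{\it leader} of a linear form is the greatest derivative occurring in it. Call
a derivative {\it principal} if it is the leader of a non-zero element of
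$\Lambda_\infty$, and {\it parametric} otherwise. By Dickson's lemma there are
$L_1,\dots,L_s\in\Lambda_\infty$, with coefficient $1$ at their leaders, such
that every principal derivative is the leader of some $\delta^\alpha L_i$.

\smallskip
{\it Step 2. Equations with linear leading terms.} Choose $g_i\in\cB[y]$ with
$g_i(x^{(m_0)})=0$ and $v(d_{m_0}g_i-L_i)>0$. Put $m=m_0+k$ and
$$G_i=t^{-k}g_i\big(x^{(m_0)}+t^k(y-x^{(m)})\big)\in\cB[y].$$
Then $G_i(x^{(m)})=0$. If $k$ is large, the terms of degree $\ge2$ in the
Taylor expansion of $g_i$ give a contribution of positive order in $t$. Hence
$v(G_i-L_i)>0$. We fix such an $m$ and write $x^*=x^{(m)}$.

By lemma \ref{pos} and $(*)$, there is a tuple $\beta$ in $O_{n-1}$ such that
$$G_i=L_i+E_i(y,\beta),\qquad x=\pi(\beta)+t^mx^*.$$
Here $v(E_i)>0$, and all the $L_i$ and $E_i$ lie in one ring
$R\{y,z\}_{N,C}$.

\smallskip
{\it Step 3. Elimination of the principal derivatives.} For each principal
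$\omega$ choose one form $\delta^\alpha L_i$ with leader $\omega$, and put
$L_\omega=\delta^\alpha L_i$, $E_\omega=\delta^\alpha E_i$. Consider the system
\begin{equation}\label{sys}
L_\omega+E_\omega=0\qquad(\omega\ \text{principal}).
\end{equation}
Its linear part is triangular with unit diagonal. So it is equivalent to a
system
\begin{equation}\label{fix}
\omega=\ell_\omega+\sum_{\omega'\le\omega}r_{\omega\omega'}E_{\omega'},
\end{equation}
where the sums are finite, $r_{\omega\omega'}\in R$, and $\ell_\omega$ is a
linear form over $R$ in the parametric derivatives.

Since $v(E_\omega)>0$, successive approximation gives a solution
$\omega=\xi_\omega$ of (\ref{fix}) in $R\{y,z\}_{N,C}$. The series
$\xi_\omega$ involve only the parametric derivatives of $y$ and the
derivatives of $z$. For parametric $\omega$ put $\xi_\omega=\omega$.

We claim that $\xi_\omega(x^*,\beta)=\omega(x^*)$ for all $\omega$. Both
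families satisfy (\ref{sys}) at $z=\beta$, and they agree for parametric
$\omega$. Their supports lie in one well-ordered monoid. If the families were
different, their differences would have a least valuation. But (\ref{fix})
shows that all the differences have a greater valuation than this one.

\smallskip
{\it Step 4. No equations remain.} Let $f\in\cA[y,z]$ and $f(x^*,\beta)=0$.
Put $\rho=f(\xi,z)$. By step 3, the series $g=\rho(y,\beta)\in\cB[y]$ vanishes
at $x^*$. It involves only parametric derivatives.

If $d_mg$ were non-zero, its leading coefficient would be an element of
$\Lambda_\infty$ with a parametric leader. This is impossible. So every
$\p g/\p\omega$ vanishes at $x^*$. The same argument applies to these series,
and thus all partial derivatives of $g$ vanish at $x^*$.

It follows that $g=0$. Otherwise some partial derivative of the leading
coefficient of $g$ would be a non-zero element of $F$, and the corresponding
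derivative of $g$ would not vanish at $x^*$.

In particular $\rho(0,\beta)=0$. The coefficients of the powers of $t$ in
$\rho(0,z)$ are admissible series in $\e_1,\dots,\e_{n-1}$, and they vanish at
$\beta$. Let $\eta'$ be a jet given by the induction hypothesis for $\beta$.
Then $\rho(0,\eta')=0$, that is,
$$f(\xi(0,\eta'),\eta')=0.$$

Finally, let $\eta$ be the value of the derivatives of $\pi(z)+t^my$ at the jet
$(\xi(0,\eta'),\eta')$. For $f_0\in\cA[y]$ with $f_0(x)=0$, apply the last
equality to $f=f_0(\pi(z)+t^my)$. We get $f_0(\eta)=0$, and the theorem is
proved.

\smallskip
A jet gives an actual solution by Taylor's formula. Take variables
$u=(u_1,\dots,u_{2d})$ and put
\begin{equation}\label{tay}
T(f)=\sum_\alpha(\delta^\alpha f)(\eta)\,\frac{u^\alpha}{\alpha!},
\qquad f\in\cA[y].
\end{equation}
For large $N$, this maps $R\{y\}_{N,C}$ continuously to
$F[[u]][[t_1,\dots,t_n]]$. It is a ring homomorphism, and it transforms
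$\delta_i$ into $\p/\p u_i$. So it also preserves the product (\ref{star}),
formed in the target with the derivations $\p/\p u_i$. If $f(x)=0$, then all
$\delta^\alpha f$ vanish at $x$, and hence $T(f)=0$.

\section{A normal form for a pair of operators}

Let $\cS$ be the union of the rings $\Z[1/j]\langle\langle A,B\rangle\rangle$,
$j\ge1$, of power series in two non-commuting variables. An element of $\cS$
with non-zero constant term is invertible in $\cS$.

\smallskip
{\sc Definition 3.} A {\it pair} consists of two elements $a,b$ of a symbol
field such that $v(a)>0$, $v(b)>0$ and $a*b\ne b*a$. For $f\in\cS$ we compute
$f(a,b)$ with the product $*$. A pair $(a',b')$, possibly in another symbol
field, is a {\it specialization} of $(a,b)$ if $f(a,b)=0$ implies
$f(a',b')=0$ for all $f\in\cS$.

\begin{prop}\label{rk}
Every pair has a specialization in a symbol field of rank one with
$h_1=\dots=h_d=\hbar$.
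\end{prop}

{\sc Proof.} Write
$$a=\e^\gamma x_1,\qquad b=\e^\gamma x_2,\qquad
a*b-b*a=\e^{\gamma'}x_3,\qquad x_4=1/x_3,$$
where $\gamma>0$ and all $x_i\in O_n$. Apply theorem \ref{appr} to $x$. Put
$a'=\e^\gamma T(y_1)$ and $b'=\e^\gamma T(y_2)$.

For $f\in\cS$ the series $f(\e^\gamma y_1,\e^\gamma y_2)$ is admissible, and
$T$ takes it to $f(a',b')$. So all the relations of $(a,b)$ are preserved. The
commutator of $a'$ and $b'$ is $\e^{\gamma'}T(y_3)$, and $T(y_3)T(y_4)=1$.

All these series lie in $F[[u]][[t_1,\dots,t_n]]$ for a large $N$. Put
$t_1=\dots=t_n=\hbar$. Then $h_i$ becomes $\hbar^{N_i}$ with $N_i\ge1$. Next
replace $u_i$ by $\hbar^{N_i-1}u_i$ for $i\le d$. This makes all the $h_i$
equal to $\hbar$. Both substitutions preserve the relations and take $T(y_3)$
to a unit. We obtain the required pair, with the coefficient field
$\Frac F[[u]]$.

\begin{prop}\label{nf}
Every pair has a specialization $(a,b)$ in a symbol field of rank one with the
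following properties:

i) $\delta_1a=\hbar^m$ for some $m\ge1$, and $\delta_ia=0$ for $i\ne1$;

ii) there is a polynomial $c\in\Q\langle A,B\rangle$ without constant term
such that $c(a,b)\ne0$ and $v(\delta_{d+1}c(a,b))=v(c(a,b))$.
\end{prop}

{\sc Proof.} We start from a pair as in proposition \ref{rk}, with coefficient
field $F$. The map $f\mapsto\sum\delta^\alpha f\,u^\alpha/\alpha!$ embeds its
symbol field in $F[[u]]((\hbar))$, where the derivations are now the
$\p/\p u_i$.

Since $a$ does not commute with $b$, some coefficient of $a$ is not killed by
all the $\delta_i$. Taking the first such coefficient, we get
$a=a^0+\hbar^ma'$. Here $a^0\in F[\hbar]$, $a'\in F[[u,\hbar]]$, and
$a'|_{\hbar=0}$ has a non-zero linear term.

We now make $a'$ a coordinate. This is the usual Darboux argument in the
formal Weyl algebra (compare \cite{Fe}). Give $u_i$ degree $1$ and $\hbar$
degree $2$. Then $(F[[u,\hbar]],*)$ is the completed Weyl algebra with
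$[u_i,u_{d+i}]=\hbar$. By a linear symplectic change we may assume that the
linear term of $a'$ is $u_1$. Put $\p=\p/\p u_{d+1}$, so that
$[u_1,f]=\hbar\,\p f$.

Suppose that $a'=\lambda+u_1+g+\dots$, where $\lambda\in F$, $g$ is
homogeneous of degree $j\ge2$, and the dots have higher degree. Choose $k$
homogeneous of degree $j+1$ with $\p k=g$. The automorphism
$\exp(\hbar^{-1}\operatorname{ad}k)$ removes $g$. The product of these
automorphisms converges. Absorbing $\lambda$ into $a^0$, we may therefore
assume that
$$a=a^0+\hbar^mu_1.$$

Let $S$ be the $\Q$-algebra without unit generated by $a$ and $b$. The
operator $\hbar^{m+1}\p=\operatorname{ad}a$ preserves $S$ and does not vanish
on it. Let $\kappa\ge0$ be the minimum of $v(\p f)-v(f)$ over those $f\in S$
for which $\p f\ne0$. Let it be attained at $f_0=c(a,b)$. We have
\begin{equation}\label{flow}
v(\p^jf)\ge v(f)+j\kappa\qquad(f\in S,\ j\ge0).
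\end{equation}

Consider the substitution $\sigma:u_{d+1}\mapsto\hbar^\kappa u_{d+1}$ in
$F[[u]]((\hbar))$. It is an injective continuous homomorphism from the product
(\ref{star}) with $h_1=\hbar^{\kappa+1}$, $h_2=\dots=h_d=\hbar$ to our present
product. By (\ref{flow}), every $f\in S$ has the form $\sigma(f^\sharp)$ with
$v(f^\sharp)\ge v(f)$. So $(a^\sharp,b^\sharp)$ is a pair with the same
relations as $(a,b)$. It has the property i), since $a^\sharp=a$.

The map $\sigma$ does not decrease valuations, and
$\sigma(\p f_0^\sharp)=\hbar^{-\kappa}\p f_0$. Hence
$$v(\p f_0^\sharp)\le v(\p f_0)-\kappa=v(f_0)\le v(f_0^\sharp)
\le v(\p f_0^\sharp).$$
This gives ii).

\section{A $p$-adic realization}

\begin{lem}\label{chi}
For every $R$ there are an odd prime $p$ and a ring homomorphism
$\chi:R\to\Z_p$.
\end{lem}

{\sc Proof.} Order the derivatives of the generators of $R$ as in \S 2. Call a
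derivative {\it dependent} if its value is algebraic over the field generated
by the values of the earlier ones. Differentiate a minimal equation of a
dependent $\omega$. We see that every proper derivative of $\omega$,
multiplied by the non-zero separant of this equation, is a polynomial over
$\Z$ in earlier derivatives.

By Dickson's lemma, all dependent derivatives are derivatives of finitely many
of them. Let $B$ be the ring generated by all derivatives up to the last of
these, and by the inverses of their separants. Then $R$ is contained in the
polynomial ring over $B$ in the later independent derivatives.

The ring $B$ is a finitely generated domain of characteristic zero. By
Cassels' theorem \cite{Ca}, such a domain embeds in $\Z_p$ for infinitely many
$p$. Send the remaining variables to zero.

\smallskip
Let $\pi_1,\dots,\pi_d\in\Z_p[\tau]$. Denote by $\cT_\tau$ the $p$-adic
completion of $\Z_p[u,\tau]$, with the product (\ref{star}) for
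$\delta_i=\p/\p u_i$ and $h_i=\pi_i$. It is a completed Weyl algebra with
$[u_i,u_{d+i}]=\pi_i$ and central $\tau$. Put $\cT=\cT_\tau/(\tau-1)$.

The reductions of both rings modulo $p$ are noetherian domains, as the
filtration by the degree in $u$ shows. So $\cT_\tau$ and $\cT$ are noetherian
domains and have skew-fields of fractions.

\begin{prop}\label{padic}
Let $(a,b)$ be a pair. There are

i) a ring $\cT$ as above, in which $[u_1,u_{d+1}]=1$ and $[u_i,u_{d+i}]$ is
divisible by $p$ for $i>1$,

ii) elements $X\ne0,1$ and $Y\ne0$ in the $\Q$-algebra generated by $a$ and
$b$,

iii) a homomorphism $\Psi$ to $\Frac\cT$ from the $\Q$-algebra generated by
$X$, $Y$, $X^{-1}$, $(X-1)^{-1}$, $Y^{-1}$,

\noindent such that $\Psi(Y)\in u_1+p\Z_p$ and $\Psi(X)\in u_{d+1}+p\cT$.
\end{prop}

{\sc Proof.} We will choose $X$ and $Y$ as polynomials in $A,B$ such that $X$,
$X-1$ and $Y$ are invertible in $\cS$. We may therefore replace the pair by a
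specialization. Take it as in proposition \ref{nf}, and let
$h_i=\hbar^{N_i}$. Write
$$a=\hbar x_1,\qquad b=\hbar x_2,\qquad c(a,b)=\hbar^lx_3,\qquad
x_4=1/\delta_{d+1}x_3,$$
where $l=v(c(a,b))$. All the $x_i$ lie in $O_1$.

Theorem \ref{appr} gives a jet $\eta$ in some $R_{N,C}$. Take $\chi$ from
lemma \ref{chi} and apply it to the coefficients in (\ref{tay}). We get series
$$z_i=\sum_\alpha\chi(\eta_{\delta^\alpha y_i})\frac{u^\alpha}{\alpha!}
\in\Q_p[[u,\hbar]].$$
They satisfy every admissible equation with rational coefficients which holds
for $x$. In particular, $a'=\hbar z_1$ and $b'=\hbar z_2$ satisfy all the
relations from $\cS$ which hold for $(a,b)$. Moreover,
\begin{equation}\label{rel}
\frac{\p a'}{\p u_1}=\hbar^m,\quad
\frac{\p a'}{\p u_i}=0\ \ (i\ne1),\quad
c(a',b')=\hbar^lz_3,\quad
z_4\frac{\p z_3}{\p u_{d+1}}=1.
\end{equation}

Put $\hbar=p^{C+5}\tau$ and replace $u_i$ by $q_iu_i$, where
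$$q_{d+1}=p,\qquad q_1=p^{(C+5)N_1-1},\qquad q_i=p^2\ \text{ otherwise}.$$
The product becomes (\ref{star}) with
$$\pi_1=\tau^{N_1},\qquad \pi_i=p^{(C+5)N_i-4}\tau^{N_i}\quad(i>1).$$
The corresponding ring $\cT_\tau$ is a subring of the symbol field
$(\Frac\Q_p[[u]])((\tau))$.

The $p$-adic valuation of $(Cj)!$ is at most $Cj$. So the coefficient of
$\tau^j$ in every $\chi(\eta_\omega)$ lies in $p^{5j}\Z_p$. Since $p$ is odd,
the numbers $q^\alpha/\alpha!$ lie in $\Z_p$ and tend to zero. Thus all the
$z_i$ belong to $\cT_\tau$. Note also that $q^\alpha/\alpha!$ is divisible by
$p^2$ unless $u^\alpha$ is $1$ or $u_{d+1}$.

Now put $\tau=1$. By (\ref{rel}), the images of $a'$ and $c(a',b')$ in $\cT$
have the form
$$\lambda_0+p^ku_1\qquad\text{and}\qquad
p^{(C+5)l}(\mu_0+pe\,u_{d+1}+p^2w),$$
where $\lambda_0,\mu_0\in\Z_p$, $e\in\Z_p^*$ and $w\in\cT$. Since $\Q$ is
dense in $\Q_p$, there are rational numbers $\lambda\ne0$, $\mu\ne0,-1$ and
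$\nu$ such that the images of
$$Y=p^{-k}(A-\lambda),\qquad X=\nu c-\mu$$
lie in $u_1+p\Z_p$ and $u_{d+1}+p\cT$ respectively. The polynomials $X$, $X-1$
and $Y$ have non-zero constant terms, as required.

Evaluation at $(a',b')$ gives a homomorphism from the algebra in iii) to
$\Frac\cT_\tau$. The element $\tau-1$ is central and $\cT$ is a domain. So the
order of vanishing at $\tau=1$ is a valuation of $\cT_\tau$. It extends to
$\Frac\cT_\tau$, and its residue skew-field contains $\Frac\cT$. The images of
$X$, $X-1$ and $Y$ are units for this valuation. Passing to residues, we
obtain $\Psi$.

\section{Free subalgebras and free subgroups}

From now on juxtaposition denotes the non-commutative product. The next lemma
is a module-theoretic form of the linear independence of iterated integrals.
Related criteria for Ore extensions were given in \cite{M1} and \cite{BR1}.

\begin{lem}\label{free}
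Let $W$ be a $\Q$-subalgebra of a skew-field. Let $Y,c_0,c_1\in W$ with
$Y\ne0$. Assume that

i) the left $W$-module $M=W/WY$ is simple;

ii) if $e_0,e_1\in W$ satisfy $e_0Y,\,e_1Y\in YW$ and
$e_0c_0+e_1c_1\in YW+WY$, then $e_0,e_1\in YW$.

\noindent Then $c_0Y^{-1}$ and $c_1Y^{-1}$ generate a free $\Q$-algebra.
\end{lem}

{\sc Proof.} For a word $w=i_1\dots i_r$ in the letters $0,1$, with $r\ge0$,
put
$$z_w=Y^{-1}c_{i_1}Y^{-1}\cdots c_{i_r}Y^{-1}.$$
Then $Yz_\emptyset=1$ and $Yz_{iw}=c_iz_w$. Define left $W$-modules
$\cF_{-1}=W$ and $\cF_r=\cF_{r-1}+\sum_{|w|=r}Wz_w$. There are surjections
$$\theta_r:\bigoplus_{|w|=r}M\to\cF_r/\cF_{r-1},\qquad
(x_w)\mapsto\sum x_wz_w.$$
We show by induction that they are bijective. For $r=0$ this is clear.

Let $r>0$ and suppose that the kernel of $\theta_r$ is non-zero. By i) it
contains a copy of $M$, and hence a non-zero element killed by $Y$. Represent
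this element by $(x_w)$, where $x_w\in W$ and $Yx_w=e_wY$ with $e_w\in W$.
Multiplying the inclusion $\sum x_wz_w\in\cF_{r-1}$ by $Y$, we get
$$\sum_{|w|=r-1}(e_{0w}c_0+e_{1w}c_1)z_w\in Y\cF_{r-1}.$$
Since $\theta_{r-1}$ is bijective, each $e_{0w}c_0+e_{1w}c_1$ lies in
$YW+WY$. By ii), all the $e_w$ lie in $YW$. Then all the $x_w$ lie in $WY$,
which is a contradiction.

The monomials of length $r+1$ in $c_0Y^{-1}$ and $c_1Y^{-1}$ are the elements
$c_iz_w$ with $|w|=r$. The shorter monomials lie in $\cF_{r-1}$. Consider a
linear relation over $\Q$ with longest part $\sum\lambda_{iw}c_iz_w$. As
$\theta_r$ is injective, $\lambda_{0w}c_0+\lambda_{1w}c_1\in WY$ for every
$w$. By ii) we have $\lambda_{iw}\in YW$. But $Y$ is not invertible in $W$,
because $M\ne0$. So all the $\lambda_{iw}$ are zero.

\smallskip
{\sc Proof of theorem \ref{main}.} If $f,g\in D$ do not commute, then
$t=fgf^{-1}g^{-1}-1$ is non-zero and $v(t)>0$. For any $x\in D^*$, either
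$x^{-1}$ or $xt$ has positive valuation. So the elements of positive valuation
generate $D$, and two of them form a pair.

Apply proposition \ref{padic} to this pair. It suffices to prove the two
assertions for $\Psi(X)$ and $\Psi(Y)$, with freeness over $\Q$ in i). Indeed,
freeness lifts along a homomorphism. Also, two elements of a skew-field which
generate a free algebra over the prime field do so over the center
\cite[Lemma 1]{MM}. We keep the letters $X,Y$ for the images, and we put
$s=u_{d+1}$. Thus $[Y,s]=1$ and $X\in s+p\cT$.

Let $Q$ be the completion of $\Frac\cT$ for the $p$-adic valuation. Let $u'$
denote the variables other than $u_1$ and $s$. The ring $\cT/p\cT$ is the
first Weyl algebra over $\F_p[u']$, and its skew-field of fractions is the
residue skew-field of $Q$.

\smallskip
i) Let $\cE\subset Q$ be the closed skew-subfield generated by $\Q_p$ and
$u'$. It commutes with $s$ and $Y$, and its residue field is $\F_p(u')$. Let
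$\cK$ be the closure of $\cE(s)$. Its residue field is $\F_p(u',s)$. For
$k\in\cK$ we have $[Y,k]=dk/ds$.

Let $W$ be the closure of the ring $\cK[Y]$. The residues of the powers of $Y$
are linearly independent over $\F_p(u',s)$. So an element of $W$ is uniquely a
series $\sum k_jY^j$ with $k_j\in\cK$, $k_j\to0$, and its valuation is the
least valuation of the $k_j$. The same holds with the coefficients on the
right. Hence
$$W=\cK\oplus WY=\cK\oplus YW.$$
The module $W/WY$ is $\cK$, with $Y$ acting as $d/ds$. It is simple, being
one-dimensional over $\cK$.

The ring $W$ contains $\cT$. For $i=0,1$ we have $X-i=(s-i)(1+pw_i)$, where
$w_i\in W$ has non-negative valuation. So $c_i=(X-i)^{-1}$ lies in $W$, and
$$c_i\in k_i+WY,\qquad k_i\in\cK,\qquad k_i\equiv(s-i)^{-1}\pmod p.$$

For $i=0,1$ consider the ring $\cK_i$ of series $\sum_{j\in\Z}f_j(s-i)^j$,
where the $f_j\in\cE$ are bounded and tend to zero as $j\to-\infty$. It is
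complete for the valuation given by the least valuation of a coefficient. Its
residue ring is the field $\F_p(u')((s-i))$, so $\cK_i$ is a skew-field. The
inclusion of $\cE[s]$ extends to an isometric embedding $\cK\to\cK_i$ which
commutes with $d/ds$.

Since the characteristic is zero, it follows that the kernel of $d/ds$ on
$\cK$ is $\cE$. The coefficient of $(s-i)^{-1}$ defines an $\cE$-linear map
$\operatorname{res}_i:\cK\to\cE$ which vanishes on derivatives. We have
$\operatorname{res}_ik_j\equiv1\pmod p$ for $i=j$, and
$\operatorname{res}_ik_j\equiv0\pmod p$ for $i\ne j$.

We can now check the condition ii) of lemma \ref{free}. Changing $e_0$ and
$e_1$ by elements of $YW$, we may assume that they lie in $\cK$. From
$e_iY=Ye_i-de_i/ds\in YW$ we get $de_i/ds=0$. So $e_i\in\cE$. The inclusion
$e_0c_0+e_1c_1\in YW+WY$ means that $e_0k_0+e_1k_1$ is a derivative in $\cK$.

Suppose that $e_0,e_1$ are not both zero. Multiply them by a power of $p$ so
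that the lesser valuation is $0$. Applying $\operatorname{res}_0$ and
$\operatorname{res}_1$, we find $e_0\equiv e_1\equiv0\pmod p$, a
contradiction. Thus lemma \ref{free} applies and gives i).

\smallskip
ii) We reduce modulo $p$ and use the Tits alternative, as is done for Ore
extensions in \cite{BG}. The elements $X$, $X-1$, $Y$ are units of the
valuation ring of $Q$. Their residues $s$, $s-1$, $y$ lie in the first Weyl
skew-field over $\F_p$. This is a division algebra of degree $p$ over
$Z=\F_p(s^p,y^p)$. It is enough to find a free subgroup in the group $G$
generated by these residues.

Put $g_i=(s-i)y\in G$ for $i=0,1$. Then $yg_iy^{-1}=g_i+1$, and $g_i$ is
transcendental over $\F_p$. So no positive power of $g_i$ is central. As the
degree is prime, $Z(g_i^j)=Z(g_i)$ for all $j\ge1$. Since $[g_0,g_1]=y\ne0$,
no positive powers of $g_0$ and $g_1$ commute. Therefore $G$ has no abelian
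subgroup of finite index.

Suppose that $G$ has a solvable subgroup of finite index. By the Lie--Kolchin
theorem, some subgroup of finite index is triangular over the algebraic
closure of $Z$. Its commutators are unipotent. In a skew-field they must be
equal to $1$, so this subgroup is abelian, a contradiction.

By Tits' theorem \cite{T}, a finitely generated linear group over any field
either has a solvable subgroup of finite index or contains a free subgroup of
rank two. Hence $G$ contains such a free subgroup. The proof is complete.

\smallskip
{\sc Remark 1.} It is essential for our argument that the number of
derivations is finite. This is what makes the modules $\Lambda_m$ in theorem
\ref{appr} stabilize, and it is used again in lemma \ref{chi}.

\smallskip
{\sc Remark 2.} The proof gives a free algebra and a free group separately. We
have not shown that $D$ contains the group algebra of a free group.

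\end{document}
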